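\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Linearly Stable $N$-Solitons of a q-Deformed Quantum System and Their Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitons with one and two humps have been computed for the nonlinear Schr\"odinger equation (NLSE) with the q-deformed Rosen-Morse potential $A\sech_q^2(\alpha x)+B\tanh_q(\alpha x)$. We treat any number $N$ of humps analytically, and prove that shallow wells have a sharp transition at the soliton eigenvalue $\mu=4\alpha^2$. Below it, no soliton with more than one hump is linearly stable. Above it, one fixed potential carries a linearly stable $N$-soliton for every $N$ at one fixed $\mu$, even when it has no linear bound state. A perturbation of size $\delta$ of these solitons remains of size $O(\delta)$ for times of order $1/\delta$. For wells of any depth we find the exact existence threshold of the one soliton, determine all values of $N$ that occur when $\mu>4\alpha^2+|B|$, and show that $N$ is bounded when $\mu\le4\alpha^2-|B|$. If the potential is nonzero and is not a well, it has no linearly stable soliton.
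\end{abstract}

\maketitle

\section{Introduction}

Trapped nonlinear waves are usually classified by the linear levels from which they grow. In a parabolic trap, each Hermite mode continues to a nonlinear mode of the nonlinear Schr\"odinger equation (NLSE) \cite{Kivshar}, and modes without a linear counterpart have been associated with traps that have several wells \cite{DP}. A single well of finite depth has finitely many levels, and sometimes none. It is then not clear how many humps a trapped state can have, or whether a state with many humps can be stable.

The Rosen-Morse potential \cite{RM} and its q-deformation are standard examples of such wells. Bay{\i}nd{\i}r, Altintas and Ozaydin \cite{BAO} computed one and two solitons of the NLSE with the q-deformed potential. They reported that both are stable in simulations, with and without noise, and suggested an extension to $N$ solitons. Related computations concern the fractional NLSE \cite{Frac} and states with several nodes in the symmetric P\"oschl-Teller well \cite{AK}.

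On the rigorous side, the stability of positive solitons in even wells is known at all frequencies \cite{MST,FIK}. Clusters of humps with alternating signs exist near a minimum of the potential in the semiclassical limit, where the number of humps is fixed first \cite{DFT}. Slowly decaying potentials in higher dimensions have infinitely many bound states \cite{CDS,CPS}, and the role of the decay rate for the existence of at least one solution on the line was studied in \cite{Sato}. These existence results do not address stability. The difficulty is that each pair of neighboring humps of opposite sign contributes a mode of negative energy, which can cause an oscillatory instability \cite{KFM}. The dynamics of such trains has been described formally by perturbed Toda chains \cite{GBS}.

In this paper we prove that a shallow Rosen-Morse well has linearly stable solitons with every number of humps, all at the same eigenvalue, and we find the exact eigenvalue at which this begins. The required shallowness does not depend on $N$. We know of no earlier proof that a fixed well of finite depth has infinitely many linearly stable solitons at one frequency. We also give existence thresholds and instability results for any depth. The solitons are constructed by shooting. For stability we use the counting of negative energy modes \cite{KKS}, and we detect these modes through a self-adjoint pencil and its finite dimensional reduction, as in \cite{Kap,KM}. The new step is a reduction with small \emph{relative} errors, uniformly in $N$. It resolves all the internal frequencies at once, although they lie on $N$ different scales.

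\section{Mathematical Formulation and Discussion}

The model of \cite{BAO} is
\begin{equation}
i\psi_t+\psi_{xx}+|\psi|^2\psi-V\psi=0,\qquad V=A\sech_q^2(\alpha x)+B\tanh_q(\alpha x),
\label{nls}
\end{equation}
where $q,\alpha>0$, $\sech_q x=2/(e^x+qe^{-x})$ and $\tanh_q x=(e^x-qe^{-x})/(e^x+qe^{-x})$. The deformation amounts to a translation and a change of depth \cite{Dutra}, because $\sech_qx=q^{-1/2}\sech(x-\frac12\ln q)$ and $\tanh_qx=\tanh(x-\frac12\ln q)$. After a translation, a scaling and possibly a reflection,
\begin{equation}
V=-a\sech^2x+b\tanh x,\qquad a=-\frac{A}{q\alpha^2},\qquad b=\frac{|B|}{\alpha^2},
\end{equation}
and eigenvalues are measured in units of $\alpha^2$. We assume $V\not\equiv0$. Since $V'=(2a\tanh x+b)\sech^2x$, the potential is a \emph{well} if $b<2a$, a \emph{barrier} if $b<-2a$, and monotone otherwise. For a well we write $b=\beta a$ with $0\le\beta<2$ and call its minimum point $x_*$. Then
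\begin{equation}
V'\sim4a(\beta\pm2)e^{-2|x|},\qquad V''/V'\to\mp2\qquad(x\to\pm\infty).
\label{tail}
\end{equation}
The \emph{shallow limit} is $a\to0$ with $\beta$ and $\mu>0$ fixed. For $A<0$ and $B=0$ it is simply $q\to\infty$.

A \emph{soliton} is a solution $\psi=e^{i\mu t}u(x)$ with $0\ne u\in H^1(\mathbb R)$. The real and imaginary parts of $u$ solve one linear equation and have zero Wronskian, so we may take $u$ real:
\begin{equation}
u''=(V+\mu-u^2)u.
\label{ode}
\end{equation}
A \emph{hump} is a local maximum of $|u|$, and an \emph{$N$-soliton} has exactly $N$ humps. Its power is $P=\int u^2$. Linearization with $\psi=e^{i\mu t}(u+v+iw)$ gives
\begin{equation}
v_t=L_-w,\qquad w_t=-L_+v,\qquad L_-=-\partial_x^2+V+\mu-u^2,\qquad L_+=L_--2u^2.
\label{lin}
\end{equation}
Note that $L_-u=0$ and $L_+u'=-V'u$. The soliton is \emph{linearly stable} if, for every solution of Eq.~(\ref{lin}), the $H^1$ distance of $v+iw$ from the phase direction $i\mathbb Ru$ is bounded for all $t$ by a fixed multiple of its initial value. It is \emph{linearly unstable} if Eq.~(\ref{lin}) has an eigenvalue with positive real part. Our main result is the following.

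\begin{theorem}\label{main}
Fix $\beta\in[0,2)$ and $\mu>0$. There is $a_0>0$ such that the following holds for $0<a<a_0$.

(i) If $\mu>4$, there is a linearly stable $N$-soliton $u$ for every $N\ge1$. It satisfies the Vakhitov-Kolokolov condition $dP/d\mu>0$. Moreover, there are $C_u,c_u>0$ such that, if $\|\psi(0)-u\|_{H^1}\le\delta\le c_u$, then
\[
\inf_\gamma\|\psi(t)-e^{i\gamma}u\|_{H^1}\le C_u\delta\qquad\text{for }|t|\le c_u/\delta .
\]

(ii) If $\mu<4$, or if $\mu=4$ and $\beta=0$, every soliton has at most two humps, and every two soliton is linearly unstable.
\end{theorem}

The next two theorems need no smallness. For a well, write $a=\ell(\ell+1)$ with $\ell>0$, and let $m(\mu)$ be the number of eigenvalues of $-\partial_x^2+V$ in $(-\infty,-\mu]$. The eigenvalues are $-(\ell-n)^2-b^2/[4(\ell-n)^2]$ for the integers $0\le n<\ell-\sqrt{b/2}$ \cite{RM}.

\begin{theorem}\label{exist}
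Let $V$ be any well.

(i) A one soliton exists if and only if $\mu>\mu_0=\ell^2+b^2/(4\ell^2)$, whether or not $V$ has a linear bound state.

(ii) If $\mu>4+b$, an $N$-soliton exists if and only if $N>m(\mu)$.

(iii) If $\mu\le4-b$, only finitely many values of $N$ occur.
\end{theorem}

\begin{theorem}\label{unst}
(i) A monotone $V$ has no solitons, and every soliton of a barrier is linearly unstable.

(ii) For a well and $\mu\ge1+b$, there is $R$ such that every soliton with no hump in $[-R,R]$ is linearly unstable. For fixed $\beta$ and $\mu\ge1$, the same holds for all small $a$ with $R$ independent of $a$.
\end{theorem}

We write $\kappa_\pm=\sqrt{\mu\pm b}$ and $Q_\kappa=\sqrt2\,\kappa\sech\kappa x$. The number of negative eigenvalues of $L$ is $n(L)$, and unmarked norms and inner products are those of $L^2$. The positive constants $c,C$ do not depend on the solution or on $N$. In the shallow limit they do not depend on $a$ either.

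\medskip\noindent\textbf{Soliton profiles.} For a solution of Eq.~(\ref{ode}) put $H=u'^2-(V+\mu)u^2+\frac12u^4$. Then
\begin{equation}
H'=-V'u^2,\qquad(\ln|u|)''=-\frac{H}{u^2}-\frac{u^2}{2}.
\label{H}
\end{equation}
A soliton has $H(\pm\infty)=0$, so $\int V'u^2=0$. Zeros of $u$ (nodes) are simple and can occur only where $H>0$.

\begin{lemma}\label{shape}
Let $V$ be a well, and let $u\not\equiv0$ solve Eq.~(\ref{ode}) with $u,u'\to0$ at $-\infty$. Then $\mu>b$, $|u|+|u'|\le C$ and $|H|\le Ca$. The solution is a soliton if and only if it has finitely many nodes and $H(+\infty)\ge0$. A soliton has exactly one hump in each nodal interval, and $\ln|u|$ is concave there.
\end{lemma}

\begin{proof}
If $\mu\le b$, then $u'^2\le H\le Ce^{2x}\sup_{y\le x}u(y)^2$ for $x\le x_*$. Integrating, $\sup_{y\le x}|u|\le Ce^x\sup_{y\le x}|u|$, which forces $u\equiv0$. For a large constant $C_0$ we have $H+C_0\ge u'^2+u^2$, so $|H'|\le|V'|(H+C_0)$. Gronwall's inequality and $\int|V'|\le Ca$ give the bounds.

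The function $H$ increases from $0$ up to $x_*$ and then strictly decreases. If $H(+\infty)\ge0$, then $H>0$ everywhere, and $(\ln|u|)''<-u^2/2$ between nodes. On a last nodal interval $(\ln|u|)'$ must therefore become negative, so $u$ decays exponentially. Conversely, a soliton has $H(+\infty)=0$, and it has finitely many nodes because $V+\mu-u^2>0$ for large $|x|$. Strict concavity of $\ln|u|$ gives the last claim.
\end{proof}

We denote the humps of a soliton in a well by $x_1<\dots<x_N$, its nodes by $z_1<\dots<z_{N-1}$, and the nodal interval containing $x_j$ by $I_j$. Sturm's theorem gives $n(L_-)=N-1$.

\begin{lemma}\label{local}
Consider either the shallow limit, with $\kappa=\sqrt\mu$, or the limit $x_j\to\pm\infty$ in a fixed well, with $\kappa=\kappa_\pm$. Uniformly over all solitons and their humps, $|u|(x_j+\cdot)\to Q_\kappa$ in $C^2_{\rm loc}$. For each $0<k<\kappa$ there are $r$ and $C$ such that, near the limit,
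\begin{equation}
|u'/u|\ge k\ \text{ on }I_j\setminus[x_j-r,x_j+r],\qquad|u|+|u'|\le Ce^{-k|x-x_j|}\ \text{ on }I_j.
\label{decay}
\end{equation}
\end{lemma}

\begin{proof}
We have $u'(x_j)=0$ and $0<H(x_j)\to0$, so $u(x_j)^2\to2\kappa^2$. Continuous dependence gives the convergence. Choose $r$ with $\kappa\tanh\kappa r>k$. Concavity of $\ln|u|$ then gives the bounds on $u'/u$ and on $u$. The bound on $u'$ follows from $|u''|\le C|u|$ by interpolation on unit subintervals of $I_j$.
\end{proof}

\medskip\noindent\textbf{Existence of one solitons.}

\begin{proof}[Proof of Theorem \ref{exist}(i)]
Let $W=\ell\tanh x+b/(2\ell)$, so that $V+\mu_0=W^2-W'$. For a positive soliton,
\[
0=\int V'u^2=2\int W'u\,(u'+Wu).
\]
Let $\phi=\exp(-\int_0^xW)$. The function $Y=\phi\,(u'+Wu)$ vanishes at $+\infty$, and $Y'=\phi u(\mu-\mu_0-u^2)$. If $\mu\le\mu_0$, then $Y>0$. This contradicts the identity above, since $W'>0$.

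Now let $\mu>\mu_0$, so that $\kappa:=\kappa_->|b/(2\ell)-\ell|$. The form
\[
J(f)=\int f'^2+(V+\mu)f^2=\|f'+Wf\|^2+(\mu-\mu_0)\|f\|^2
\]
is equivalent to $\|f\|_{H^1}^2$. By concentration-compactness \cite{Lions}, the infimum of $J(f)/\|f\|_4^2$ is attained if it is smaller than the infimum for the constant potential $\liminf_{|x|\to\infty}V=-b$. The latter equals $\|Q_\kappa\|_4^2$. A multiple of the modulus of a minimizer is a one soliton.

Take $f=g\,Q_\kappa(\cdot+L)$ with $g=(1+e^{2x})^{-\ell}$. Integration by parts gives
\[
J(f)=\int f^2Q_\kappa^2(x+L)+\int[g'^2+(V+b)g^2]\,Q_\kappa^2(x+L).
\]
The first term is at most $\|f\|_4^2\|Q_\kappa\|_4^2$, so it suffices to make the second negative. As $L\to\infty$, $e^{2\kappa L}Q_\kappa^2(x+L)$ increases to $8\kappa^2e^{-2\kappa x}$. With $t=(1+\tanh x)/2$,
\[
\int[g'^2+(V+b)g^2]e^{-2\kappa x}dx=\int_0^1t^{-\kappa}(1-t)^{\kappa+2\ell-1}\,[2\ell(2\ell+1)t-(2a-b)]\,dt.
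\]
For $\kappa\ge1$ this is $-\infty$. For $\kappa<1$ it is the beta function $\mathrm B(1-\kappa,\kappa+2\ell)$ times $b-2\ell^2-2\ell\kappa<0$. Hence the second term is negative for large $L$.
\end{proof}

\medskip\noindent\textbf{Existence of $N$-solitons.} For $\mu>b$ and $s>0$, let $u_s$ be the solution with $u_s\sim se^{\kappa_-x}$ at $-\infty$. It is determined by the Volterra equation
\[
u_s(x)=se^{\kappa_-x}+\kappa_-^{-1}\int_{-\infty}^x\sinh\kappa_-(x-y)\,[(V+b-u_s^2)u_s](y)\,dy.
\]
Thus $e^{-\kappa_-x}u_s/s$ depends continuously on $s\ge0$ and on the parameters, in $C^1(-\infty,X]$ for each $X$. At $s=0$, $u_s/s$ is the solution $f_0$ of the linear equation. Let $Z(s)\le\infty$ be the number of nodes of $u_s$.

\begin{lemma}\label{shoot}
Fix a well and $\mu>b$ with $\kappa_+>2$.

(i) If $u_s/s$ at $s=s_0\ge0$ has $n$ nodes and decays at $+\infty$, then $Z(s)\le n+1$ for $s$ near $s_0$.

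(ii) If $Z(s')\le n<Z(s'')$, then $u_s$ is an $(n+1)$-soliton for some $s$ between $s'$ and $s''$.
\end{lemma}

\begin{proof}
(i) Fix $k\in(2,\kappa_+)$, $\delta>0$ and $R>x_*$ with $V+\mu-\delta^2\ge k^2$ on $[R,\infty)$. Take $R$ so large that, for $s$ near $s_0$, $u=u_s$ has $n$ nodes before $R$, $|u(R)|<\delta$ and $uu'(R)<0$. Suppose that along a sequence $s\to s_0$ there are at least two further nodes, the first two being $z<z'$. Then $z\to\infty$. Since $H>0$ up to $z'$, Eq.~(\ref{H}) shows that $|u|$ decreases on $[R,z]$.

Put $h=H(z)=u'(z)^2$. Moving away from $z$, as long as $x\ge R$ and $|u|\le\delta$, comparison gives $|u|\ge k^{-1}\sqrt h\sinh k|x-z|$. Hence $h\le Ce^{-2kz}$, and $|u|$ reaches $\delta$ at a point $z+t\in(z,z')$ with $e^{kt}\le Ch^{-1/2}$. Since $|u'|\le C$,
\[
h>H(z)-H(z')=\int_z^{z'}V'u^2\ge ce^{-2(z+t)}\ge ch^{2/k}.
\]
This is impossible, because $h\to0$ and $k>2$.

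(ii) The set $\{Z\le n\}$ is closed, since simple nodes persist. Let $s_0$ be a boundary point of it between $s'$ and $s''$. If $u_{s_0}$ were not a soliton, Lemma~\ref{shape} would give $H(X)<0$ for some $X$. Nearby solutions would have no nodes in $[X,\infty)$, and $Z$ would be constant near $s_0$. So $u_{s_0}$ is a soliton, and (i) forces $Z(s_0)=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(ii)]
For an $N$-soliton, $-\mu$ is the $N$th eigenvalue of $-\partial_x^2+V-u^2$. The min-max principle gives $N>m(\mu)$. For the converse, by Lemma~\ref{shoot}(ii), it suffices to show that $Z(s)\le m(\mu)$ for small $s$ and that $Z(s)\to\infty$ as $s\to\infty$.

If $-\mu$ is a linear eigenvalue, $f_0$ decays and has $m(\mu)-1$ nodes, so Lemma~\ref{shoot}(i) applies. Otherwise $f_0$ has $m(\mu)$ nodes and grows like $e^{\kappa_+x}$. Then $\int_{-\infty}^XV'f_0^2>0$ for a large $X$, so $H(X)<0$ and $Z(s)=m(\mu)$ for small $s$.

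For large $s$, fix $k\in(2,\kappa_-)$, $\delta>0$ and $R>|x_*|$ with $V+\mu-\delta^2\ge k^2$ on $(-\infty,-R]$. On this half-line $H$ is positive and increasing, and $u'^2\ge H+k^2u^2$ wherever $|u|\le\delta$. Let $y_1<y_2<\dots$ be the points where $|u|$ rises through $\delta$. Before $y_1$ we have $(\ln u)'\ge k$, so $\int u^2\le C$ there. We also have $(\ln u)'\ge\kappa_--C(e^{2x}+u^2)$, and hence $u\ge cse^{\kappa_-x}$. Thus $y_1\to-\infty$ as $s\to\infty$.

Since $|u'|\le C$, Eqs.~(\ref{tail}) and (\ref{H}) give $H(y_j)\ge ce^{-2|y_j|}$. After $y_j$, $|u|$ returns to $\delta$ within a bounded distance, because $(\ln|u|)''\le-\delta^2/2$ in the meantime. Then $u$ crosses $[-\delta,\delta]$, passing through a node, within the distance
\[
\int_{-\delta}^{\delta}\frac{du}{\sqrt{H(y_j)+k^2u^2}}\le\frac2k|y_j|+C.
\]
Hence $-y_{j+1}\ge(1-2/k)|y_j|-C$ as long as the right side exceeds $R$. The number of such steps tends to infinity with $|y_1|$.
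\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(iii)]
Here $\kappa_+\le2$. Let $z$ be the node between two humps $x_j,x_{j+1}$ at which $|u|\ge c$, and put $h=u'(z)^2$. By Lemma~\ref{local}, this lower bound holds for remote humps in a fixed well, and for all humps in the shallow limit. Since $V+\mu\le\kappa_+^2$, comparison gives $u^2\le Che^{2\kappa_+|x-z|}$ on $[x_j,x_{j+1}]$. The right side is at least $c$ at both ends, so the bound extends to all $x$ with a larger $C$. From $h=\int_z^\infty V'u^2=-\int_{-\infty}^zV'u^2$ we get
\begin{equation}
h\le Cae^{-2|z|}\int_0^\infty e^{-2t}\min(1,he^{2\kappa_+t})\,dt\le Cae^{-2|z|}\sqrt h.
\label{hb}
\end{equation}
On the other hand, $\sqrt h\ge ce^{-2(z-x_j)}$ and $\sqrt h\ge ce^{-2(x_{j+1}-z)}$. Therefore
\begin{equation}
e^{2x_j}\le Ca,\qquad e^{-2x_{j+1}}\le Ca.
\label{straddle}
\end{equation}
In a fixed well, all humps except at most two thus lie in a fixed bounded interval. Since $V+\mu-u^2$ is bounded, Sturm comparison bounds the distance between nodes from below. Hence $N$ is bounded.
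\end{proof}

\medskip\noindent\textbf{Unstable solitons.} We use the criterion of Jones and Grillakis \cite{Jones,Grillakis}: \emph{if $\mu>b$ and $n(L_+)\ge n(L_-)+2$, then Eq.~(\ref{lin}) has a positive eigenvalue.} The following proof allows $L_+$ to have a kernel. The self-adjoint operators
\[
\begin{pmatrix}L_++\tau&\lambda\\ \lambda&-L_--\tau\end{pmatrix},\qquad\lambda,\tau\ge0,
\]
are Fredholm, and they are invertible when $\tau$ is large or $\lambda>\|u\|_\infty^2$. Suppose that they are also invertible for $\tau=0$ and all $\lambda>0$. Follow a small arc from $(\lambda,\tau)=(\varepsilon,0)$ to $(0,\varepsilon)$, go up the $\tau$-axis, and return through invertible operators. The spectral flow around this contractible loop is zero. On the axis it is $n(L_+)-n(L_-)$. On the arc it is at least $-1$, since only one of the eigenvalues near zero is negative at $(0,\varepsilon)$. Hence $n(L_+)-n(L_-)\le1$, which proves the criterion.

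\begin{proof}[Proof of Theorem \ref{unst}]
(i) For monotone $V$, $\int V'u^2=0$ is impossible. For a barrier, Eq.~(\ref{H}) gives $H<0$. So we may take $u>0$, and $n(L_-)=0$. Also $(u'/u)^2<V+\mu$, which is compatible with decay at $-\infty$ only if $\mu>b$.

The weighted problem $L_-f=\nu u^2f$ has first eigenfunction $u$, with $\nu=0$. Let $f$ be its second eigenfunction, which has one zero and $\nu>0$. The Wronskian $y=f'u-fu'$ vanishes at $\pm\infty$ and satisfies $y'=-\nu u^3f$, so we may assume $y>0$. Pairing $L_+f=(\nu-2)u^2f$ with $u'$ gives $(\nu-2)\int u^2u'f=\int H'f/u$. We integrate both sides by parts, using $|H|\le Cu^2$, and find
\[
\frac{2-\nu}{4}\int u^2y=-\int\frac{Hy}{u^2}>0.
\]
Thus $\nu<2$. Since $\int u^3f=0$, $L_+$ is negative on the span of $u$ and $f$, and the criterion applies.

(ii) For $g=su'+\sum t_ju1_{I_j}$,
\[
\ip{L_+g}{g}=\sum_j\int_{I_j}\big(-2t_j^2u^4-2st_jV'u^2+\tfrac12s^2V''u^2\big).
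\]
By Lemma~\ref{local}, $\int_{I_j}u^2\le C_1\int_{I_j}u^4$. The $j$th term is therefore at most $-t_j^2\int_{I_j}u^4+s^2\int_{I_j}Uu^2$, where $U=\frac12V''+C_1V'^2$. We have $U\le Ca$ everywhere and, by Eq.~(\ref{tail}), $U\le-cae^{-2|x|}$ outside a fixed interval $[-R_0,R_0]$.

If $I_j$ misses this interval, then $\int_{I_j}Uu^2<0$. Otherwise suppose that $x_j>R$, the other side being similar. By Eq.~(\ref{decay}), $(\ln|u|)'\ge k$ on $I_j\cap(-\infty,R-r]$ for any fixed $k<1$, so
\[
\int_{I_j}Uu^2\le a\,u(R_0)^2\Big(C-c\int_0^{R-r-R_0}e^{-2(1-k)t}dt\Big),
\]
with $C$ and $c$ independent of $k$. This is negative if we choose first $k$ close to $1$ and then $R$ large. Hence $n(L_+)\ge N+1=n(L_-)+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For small $a$ we have $\kappa_+\le2$. By Eq.~(\ref{straddle}), any two consecutive humps lie on opposite sides of $[-R,R]$, where $R\to\infty$ as $a\to0$. Thus $N\le2$. If $\mu\ge1$, Theorem~\ref{unst}(ii) applies to every two soliton. If $\mu<1$, the first inequality in Eq.~(\ref{hb}) gives $h\le Cah$, so there is no node at all.
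\end{proof}

\medskip\noindent\textbf{Stable solitons: proof of Theorem \ref{main}(i).} From now on $\kappa=\sqrt\mu>2$ and $Q=Q_\kappa$. The symbol $o(\cdot)$ refers to $a\to0$ and is \emph{uniform in $N$, in the index $j$, and in all vector arguments}.

\emph{Step 1: construction.} The function $F(y)=a^{-1}\int V'(x)Q^2(x-y)dx$ does not depend on $a$. By Eq.~(\ref{tail}) and $\kappa>1$, it has the sign of $y$ for large $|y|$. At any zero of $F$,
\[
F'(y)=\frac{2\kappa}{a}\int V'(x)\,[\tanh\kappa(x-y)-\tanh\kappa(x_*-y)]\,Q^2(x-y)\,dx>0.
\]
So $F$ has exactly one zero $y_0$, and $F'(y_0)>0$.

Take $s=2\sqrt2\,\kappa e^{-\kappa y}$ with $|y-y_0|\le1$. On each half-line $(-\infty,X]$, $u_s$ is positive for small $a$ and tends to $Q(\cdot-y)$. By dominated convergence, $H(+\infty)/a\to-F(y)$ uniformly in $y$. At $y=y_0-1$ we get $H(+\infty)>0$, so $Z=\infty$ by Lemma~\ref{shape}. At $y=y_0+1$ we get $H(X)<0$ for a fixed large $X$, so $Z=0$. Lemma~\ref{shoot}(ii) now gives an $N$-soliton $u$ \emph{for every $N$}. Since its $H(+\infty)$ vanishes, its first hump is at $x_1=y_0+o(1)$.

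By Lemma~\ref{local}, there is $\rho=\rho(a)\to\infty$ such that every hump is at distance at least $4\rho$ from every node. Put $h_j=H(z_j)=u'(z_j)^2$ for $1\le j<N$, and set $h_0=a$ and $h_N=0$. For $j\ge2$ the interval $I_j$ lies in the far right tail. Equations (\ref{tail}) and (\ref{decay}), with $k>1$, show that $h_{j-1}-h_j=\int_{I_j}V'u^2$ lies between $cae^{-2x_j}$ and $Cae^{-2x_j}$. Consequently
\begin{equation}
h_j=o(h_{j-1}),\qquad\int_{I_j}V'^2u^2=o(h_{j-1})\qquad(1\le j\le N),
\label{scales}
\end{equation}
and
\begin{equation}
\frac12\int_{I_1}V''u^2=\frac a2\,(F'(y_0)+o(1)),\qquad\frac12\int_{I_j}V''u^2=-(1+o(1))\,h_{j-1}\quad(j\ge2).
\label{curv}
\end{equation}

\emph{Step 2: position and phase modes.} For $\xi,\theta\in\mathbb R^N$ define
\[
T(\xi)=\sum_{j=1}^Nh_{j-1}\xi_j^2,\qquad D(\theta)=\sum_{j=1}^{N-1}h_j(\theta_{j+1}-\theta_j)^2.
\]
By Eq.~(\ref{scales}), $D(\xi)=\sum_{j\ge2}h_{j-1}\xi_j^2+o(T(\xi))$. Let $\chi$ be an even cutoff supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, with $\chi$ and $\sqrt{1-\chi^2}$ smooth. Put $G_j=u'(z_j)\,\chi((x-z_j)/\rho)\,e^{-\kappa|x-z_j|}$ and
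\begin{align*}
\Psi_\xi&=\sum_j\xi_ju'1_{I_j}-\frac12\sum_{j<N}(\xi_{j+1}-\xi_j)\,\mathrm{sgn}(x-z_j)\,G_j,\\
\Phi_\theta&=\sum_j\theta_ju1_{I_j}+\frac1{2\kappa}\sum_{j<N}(\theta_{j+1}-\theta_j)\,G_j.
\end{align*}
These shift and rotate the humps separately. Since $u=u''=0$ at the nodes, both functions are $C^1$ and belong to $H^2$. Their norms are comparable to $|\xi|$ and $|\theta|$.

The $G_j$ have disjoint supports, on which $V$, $u$ and $u'$ are $o(1)$. Thus $L_\pm G_j$, computed away from $z_j$, has norm $o(\sqrt{h_j})$. Together with $L_-u=0$, $L_+u'=-V'u$ and Eq.~(\ref{scales}), this gives
\begin{equation}
\|L_+\Psi_\xi\|^2=o(T(\xi)),\qquad\|L_-\Phi_\theta\|^2=o(D(\theta)).
\label{res}
\end{equation}
Since $\int_{I_j}uu'=0$ exactly, and the two corrections have opposite parity about each node,
\begin{equation}
\ip{\Psi_\xi}{\Phi_\theta}=o\big(\sqrt{T(\xi)}\,|\theta|+|\xi|\sqrt{D(\theta)}\big).
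\label{cross}
\end{equation}

Write either function as $f+g$, where $f$ is the first sum and $g$ the correction. Green's formula on the intervals $I_j$ gives
\[
\sum_j\int_{I_j}(f\,L_\pm g-g\,L_\pm f)=\sum_{j<N}\big[g'f-gf'\big]_{z_j-0}^{z_j+0}.
\]
The right side equals $\frac\kappa2D(\xi)$ for $\Psi_\xi$ and $-\frac1{2\kappa}D(\theta)$ for $\Phi_\theta$. Also $\int_{I_j}u'L_+u'=\frac12\int_{I_j}V''u^2$. The terms $\int gL_\pm f$ and $\int gL_\pm g$ are $o(T(\xi))$ for $\Psi_\xi$ and $o(D(\theta))$ for $\Phi_\theta$, by the bounds just used. With Eq.~(\ref{curv}) we obtain
\begin{equation}
\ip{L_+\Psi_\xi}{\Psi_\xi}=\kappa\sum_j\Omega_j^2\xi_j^2+o(T(\xi)),\qquad\ip{L_-\Phi_\theta}{\Phi_\theta}=-\frac{1+o(1)}{2\kappa}D(\theta),
\label{forms}
\end{equation}
where
\begin{equation}
\Omega_1^2=\frac{aF'(y_0)}{2\kappa},\qquad\Omega_j^2=\Big(\frac12-\frac1\kappa\Big)h_{j-1}\quad(j\ge2).
\label{Om}
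\end{equation}
All the $\Omega_j^2$ are positive, because $\kappa>2$.

\emph{Step 3: the remaining directions.} The free operator $L_+^0=-\partial_x^2+\kappa^2-3Q^2$ has spectrum $\{-3\kappa^2,0\}\cup[\kappa^2,\infty)$, and $L_-^0=-\partial_x^2+\kappa^2-Q^2$ has spectrum $\{0\}\cup[\kappa^2,\infty)$. Let $\chi_j=\chi((x-x_j)/\rho)$ and $\chi_0=(1-\sum_{j\ge1}\chi_j^2)^{1/2}$. Then
\[
\ip{L_\pm f}{f}=\sum_{j=0}^N\ip{L_\pm\chi_jf}{\chi_jf}+O(\rho^{-2})\|f\|^2.
\]
By Lemma~\ref{local}, it follows that $L_+\ge\kappa^2-o(1)$ on a subspace of codimension $2N$, and $L_-\ge\kappa^2-o(1)$ on one of codimension $N$. The functions $\chi_jQ^2(\cdot-x_j)$ give $N$ eigenvalues of $L_+$ below $-2\kappa^2$. Equation (\ref{res}) gives $N$ eigenvalues of size $o(1)$ for each of $L_\pm$. This accounts for all the spectrum below $\kappa^2/2$.

Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections onto $\{\Psi_\xi\}^\perp$ and $\{\Phi_\theta\}^\perp$. Let $\hat L_\pm$ be the compressions of $L_\pm$ to these spaces. By Eq.~(\ref{res}), $L_\pm$ differs from $\hat L_\pm\oplus0$ by $o(1)$ in operator norm. The zero block takes up all $N$ small eigenvalues, so
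\begin{equation}
\|\hat L_\pm^{-1}\|\le C,\qquad n(\hat L_+)=N.
\label{inv}
\end{equation}

Next we use
\[
L_+^0(-\partial_\mu Q)=Q,\quad\ip{-\partial_\mu Q}{Q}=-\kappa^{-1},\qquad L_-^0(-\tfrac12xQ)=Q',\quad\ip{-\tfrac12xQ}{Q'}=\kappa.
\]
The function $f=-\sum_j(-1)^{j-1}\theta_j\chi_j\,\partial_\mu Q(\cdot-x_j)$ satisfies $L_+f=\Phi_\theta+o(|\theta|)$ in $L^2$. Hence $\hat L_+^{-1}\Pi_+\Phi_\theta=\Pi_+f+o(|\theta|)$. Moreover $\Pi_+\Phi_\theta=\Phi_\theta+o(|\theta|)$ by Eq.~(\ref{cross}). The same argument applies to $L_-$, with $xQ/2$ in place of $\partial_\mu Q$. Therefore
\begin{equation}
\ip{\hat L_+^{-1}\Pi_+\Phi_\theta}{\Phi_\theta}=-(\kappa^{-1}+o(1))|\theta|^2,\qquad\ip{\hat L_-^{-1}\Pi_-\Psi_\xi}{\Psi_\xi}=(\kappa+o(1))|\xi|^2.
\label{mass}
\end{equation}

\emph{Step 4: reduction and the slope condition.} Oscillations of Eq.~(\ref{lin}) with frequency $\omega$ correspond to null vectors of the self-adjoint operator
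\[
K_\omega=\begin{pmatrix}L_+&-\omega\\-\omega&L_-\end{pmatrix}.
\]
Let $0\le\omega^2\le a$ and $\Pi=\Pi_+\oplus\Pi_-$. The compression $\hat K_\omega$ is invertible, and $\hat K_\omega^{-1}=\hat L_+^{-1}\oplus\hat L_-^{-1}+o(1)$. For $X=(\Psi_\xi,\Phi_\theta)$, the Schur complement is the quadratic form
\[
S_\omega(\xi,\theta)=\ip{K_\omega X}{X}-\ip{\hat K_\omega^{-1}\Pi K_\omega X}{K_\omega X}.
\]
A vector in the kernel of its matrix yields the null vector $X-\hat K_\omega^{-1}\Pi K_\omega X$ of $K_\omega$. Put
\[
M_\omega=T(\xi)+D(\theta)+\omega^2(|\xi|^2+|\theta|^2).
\]
By Eq.~(\ref{res}), $K_\omega X=-\omega(\Phi_\theta,\Psi_\xi)+o(\sqrt{M_\omega})$. Equations (\ref{cross}), (\ref{forms}) and (\ref{mass}) now give the central estimate
\begin{equation}
S_\omega=\kappa\sum_j(\Omega_j^2-\omega^2)\xi_j^2+\frac1\kappa\Big(\omega^2|\theta|^2-\frac12D(\theta)\Big)+o(M_\omega).
\label{schur}
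\end{equation}

The Schur complement of $L_+$ alone is $S_0(\xi,0)\ge cT(\xi)$. With Eq.~(\ref{inv}), this shows that $L_+$ is invertible and $n(L_+)=N$. In particular, $u$ lies on a smooth branch in $\mu$, with $\partial_\mu u=-L_+^{-1}u$. Block inversion gives
\[
\ip{L_+^{-1}u}{u}=\ip{\hat L_+^{-1}\Pi_+u}{u}+\sup_{\xi\ne0}\frac{\big(\ip{u}{\Psi_\xi}-\ip{\hat L_+^{-1}\Pi_+u}{L_+\Psi_\xi}\big)^2}{S_0(\xi,0)}.
\]
Here $u=\Phi_\theta$ with $\theta=(1,\dots,1)$ and $D(\theta)=0$. The supremum is $o(N)$ by Eqs.~(\ref{res}) and (\ref{cross}), so
\begin{equation}
\frac{dP}{d\mu}=-2\ip{L_+^{-1}u}{u}=\frac{2N}{\kappa}(1+o(1))>0.
\label{vk}
\end{equation}

\emph{Step 5: the negative energy modes.} For $N\ge2$ the slope condition does not by itself give stability. Write $\frac12D(\theta)=\sum d_j\vartheta_j^2$ in orthonormal coordinates, with $d_1\ge\dots\ge d_N=0$. We claim that
\begin{equation}
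d_j=\frac12\Big(1+\frac1j\Big)h_j\,(1+o(1))\qquad(j<N).
\label{dj}
\end{equation}
On the subspace $\theta_1=\dots=\theta_j$, of codimension $j-1$, we have $D\le[(1+1/j)h_j+4h_{j+1}]|\theta|^2$. This gives the upper bound. For the lower bound, take the $j$-dimensional space of vectors supported in $\{1,\dots,j+1\}$ with sum zero. There $\theta=\sum_{i\le j}(\theta_{i+1}-\theta_i)e_i$, where $e_i$ is a unit step with its mean removed and $|e_i|^2=i(j+1-i)/(j+1)$. By the Cauchy-Schwarz inequality,
\[
|\theta|^2\le D(\theta)\sum_{i\le j}\frac{|e_i|^2}{h_i}=\frac{D(\theta)}{h_j}\Big(\frac{j}{j+1}+o(1)\Big).
\]
The error is uniform in $j$, since $h_j/h_i\le\varepsilon^{j-i}$ with one $\varepsilon=o(1)$. This proves Eq.~(\ref{dj}).

For $\omega>0$, rescale the coordinates $\xi_i,\vartheta_i$ so that $M_\omega$ is the squared Euclidean norm. By Eq.~(\ref{schur}), the matrix of $S_\omega$ is then within $o(1)$, in operator norm, of the diagonal matrix with entries
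\[
\kappa\,\frac{\Omega_i^2-\omega^2}{h_{i-1}+\omega^2},\qquad\frac1\kappa\,\frac{\omega^2-d_i}{2d_i+\omega^2}\qquad(1\le i\le N).
\]
Fix $j<N$ and let $\omega$ run through the window $|\omega^2/d_j-1|\le1/\kappa$. These windows are disjoint. By Eqs.~(\ref{Om}) and (\ref{dj}),
\begin{equation}
\Omega_{j+1}^2/d_j\le1-2/\kappa+o(1).
\label{gap}
\end{equation}
By Eq.~(\ref{scales}), every other $\Omega_i^2$, and every $d_i$ with $i\ne j$, is either much larger or much smaller than $d_j$. So all diagonal entries except that of $\vartheta_j$ stay uniformly away from zero. That entry passes from below $-c$ to above $c$. The index of $S_\omega$ changes across the window, and $S_\omega$ is singular at some $\omega=\omega_j$ in it.

Take a vector in its kernel with $M_\omega=1$. Its part orthogonal to the $\vartheta_j$ axis is $o(1)$, and hence $\omega_j^2=d_j(1+o(1))$. It follows that $\omega_j|\xi|=o(1)$ and $D(\theta)=\frac23+o(1)$. Let $(v_j,w_j)=(\Psi_\xi+r_+,\Phi_\theta+r_-)$ be the corresponding null vector of $K_{\omega_j}$:
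\begin{equation}
L_+v_j=\omega_jw_j,\qquad L_-w_j=\omega_jv_j.
\label{modes}
\end{equation}
We have $\|r_\pm\|\le C\|K_{\omega_j}X\|\le C$. Thus $\|L_-w_j\|=\omega_j\|v_j\|=o(1)$, while $\|L_-\Phi_\theta\|=o(1)$ by Eq.~(\ref{res}). Therefore
\begin{equation}
\omega_j\ip{v_j}{w_j}=\ip{L_-w_j}{w_j}=\ip{L_-\Phi_\theta}{\Phi_\theta}+\ip{L_-\Phi_\theta+L_-w_j}{r_-}=-\frac1{3\kappa}+o(1)<0.
\label{neg}
\end{equation}
All smallness conditions on $a$ have now been imposed, and none depends on $N$. In the last two steps the constants may depend on $u$.

\emph{Step 6: a positive conserved quantity.} Put $v_N=L_+^{-1}u$ and $w_N=u$. By Eqs.~(\ref{vk}) and (\ref{neg}), $\ip{v_j}{w_j}<0$ for all $j\le N$. The $\omega_j$ are positive and distinct, so Eq.~(\ref{modes}) and the symmetry of $L_\pm$ give $\ip{v_i}{w_j}=0$ for $i\ne j$. We can thus decompose any perturbation as
\[
v=\sum_{j=1}^N\sigma_jv_j+\tilde v,\qquad w=\sum_{j=1}^N\tau_jw_j+\tilde w,\qquad\tilde v\perp w_1,\dots,w_N,\qquad\tilde w\perp v_1,\dots,v_N.
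\]
These decompositions are orthogonal for the forms of $L_+$ and $L_-$, respectively.

The vectors $v_1,\dots,v_N$ span a maximal negative subspace of $L_+$, and $w_1,\dots,w_{N-1}$ span one of $L_-$. So the two forms are nonnegative on the spaces of the $\tilde v$ and the $\tilde w$. They are in fact coercive there in $H^1$. Otherwise, as the essential spectra are positive, one of these spaces would contain a nonzero element of the kernel. But $\ker L_+=0$, while $\ker L_-=\mathbb Ru$ and $\ip{u}{v_N}\ne0$. Define
\[
E=\ip{L_+v}{v}+\ip{L_-w}{w},\qquad I=\sigma_N^2+\sum_{j<N}(\sigma_j^2+\tau_j^2).
\]
For large $\Lambda$, $E+\Lambda I$ is equivalent to $\|v\|_{H^1}^2+\|w-\tau_Nu\|_{H^1}^2$, and hence to the squared distance from $i\mathbb Ru$. Under Eq.~(\ref{lin}), $E$ is conserved, $\dot\sigma_N=0$, and $(\dot\sigma_j,\dot\tau_j)=\omega_j(\tau_j,-\sigma_j)$ for $j<N$. So $I$ is conserved too, and $u$ is linearly stable.

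\emph{Step 7: noisy initial data.} Equation (\ref{nls}) is globally well posed in $H^1$ and conserves power and energy \cite{Caz}. While $\psi$ is near the orbit of $u$, write $\psi=e^{i\gamma(t)}(u+v+iw)$ with $\tau_N=0$. This is possible by the implicit function theorem, since $\ip{u}{v_N}\ne0$. Let $r(t)=\|v+iw\|_{H^1}$. Then
\[
v_t=L_-w+(\dot\gamma-\mu)w+O(r^2),\qquad w_t=-L_+v-(\dot\gamma-\mu)(u+v)+O(r^2).
\]
Pairing the second equation with $v_N$ gives $\dot\gamma-\mu=O(r)$. Since $u\perp v_j$ for $j<N$, the equations for the coordinates in $I$ change only by $O(r^2)$. Thus $\dot I=O(r^3)$. Conservation of $\int|\psi_x|^2+(V+\mu)|\psi|^2-\frac12|\psi|^4$ gives $E(t)=E(0)+O(r(t)^3+r(0)^3)$. Hence
\[
r(t)^2\le C\Big(\delta^2+r(t)^3+\Big|\int_0^tr^3\,dt'\Big|\Big).
\]
A continuity argument gives $r\le C_u\delta$ for $|t|\le c_u/\delta$. This completes the proof of Theorem~\ref{main}.\hfill$\square$

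\medskip
The threshold has a simple physical reading. A remote hump at $x$ is repelled by its inner neighbor with a force proportional to $e^{-\sqrt\mu\,x}$, and it is attracted by the well with a force proportional to $e^{-2x}$. The balance is restoring when $\sqrt\mu>2$, which is the sign condition in Eq.~(\ref{Om}). The concavity of the tail also lowers the position frequency of the hump below its phase frequency, as in Eq.~(\ref{gap}). This keeps the modes of positive and negative energy apart along the whole chain.

The two solitons of \cite{BAO} were computed from humps placed at $x=\pm15$. The values of $A$, $B$ and $\alpha$ are not given in the text of that paper, so we do not assign those runs to a case above. Theorem~\ref{unst} shows, however, that when $\mu\ge|B|+\alpha^2$ in the original units, a soliton whose humps are all sufficiently remote is unstable for every nonzero Rosen-Morse potential. Boundedness of the power cannot detect this, since the power is conserved. The stable solitons found here have a different shape, with one hump inside the well and the others in its tail.

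\section{Conclusion}

We have shown that the NLSE with a shallow q-deformed Rosen-Morse well has a sharp transition at $\mu=4\alpha^2$. Below this value no soliton with several humps is linearly stable. Above it there are linearly stable solitons with every number of humps, in the same potential and at the same eigenvalue. For $A<0$ and $B=0$, this holds at any given $\mu$ once $q$ is large enough. For wells of any depth we obtained the exact threshold for one solitons and the exact set of hump numbers when $\mu>4\alpha^2+|B|$. These results establish the extension to $N$ solitons suggested in \cite{BAO}, and they show that it fails when $\mu\le4\alpha^2-|B|$.

Three questions remain open. We have not decided whether $N$ is bounded when $4\alpha^2-|B|<\mu\le4\alpha^2+|B|$, a range that is empty for $B=0$. We have not determined which $N$-solitons of a deep well are stable. Finally, our nonlinear estimate covers times of order $1/\delta$. On longer time scales the negative energy modes may couple to radiation, and we make no claim of orbital stability for all time when $N\ge2$.

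\begin{thebibliography}{99}
\bibitem{Kivshar} Yu. S. Kivshar, T. J. Alexander and S. K. Turitsyn, Phys. Lett. A \textbf{278}, 225 (2001).
\bibitem{DP} R. D'Agosta and C. Presilla, \emph{States without linear counterpart in Bose-Einstein condensates}, arXiv:cond-mat/0010449.
\bibitem{RM} N. Rosen and P. M. Morse, Phys. Rev. \textbf{42}, 210 (1932).
\bibitem{BAO} C. Bay{\i}nd{\i}r, A. A. Altintas and F. Ozaydin, \emph{Self-localized solitons of a q-deformed quantum system}, arXiv:2005.04082.
\bibitem{Frac} C. Bay{\i}nd{\i}r \emph{et al.}, \emph{Petviashvili method for the fractional Schr\"odinger equation}, arXiv:2105.02324.
\bibitem{AK} L. Al Sakkaf and U. Al Khawaja, \emph{Bound states spectrum of the nonlinear Schr\"odinger equation with P\"oschl-Teller and square potential wells}, arXiv:2201.02678.
\bibitem{MST} J. B. McLeod, C. A. Stuart and W. C. Troy, Differential Integral Equations \textbf{16}, 1025 (2003).
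\bibitem{FIK} N. Fukaya, M. Ikeda and H. Kikuchi, \emph{Stability of standing waves for all frequencies to nonlinear Schr\"odinger equations with potentials in one dimension}, arXiv:2509.23016.
\bibitem{DFT} M. del Pino, P. Felmer and K. Tanaka, Nonlinearity \textbf{15}, 1653 (2002).
\bibitem{CDS} G. Cerami, G. Devillanova and S. Solimini, Calc. Var. Partial Differential Equations \textbf{23}, 139 (2005).
\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, Comm. Pure Appl. Math. \textbf{66}, 372 (2013).
\bibitem{Sato} Y. Sato, \emph{Existence and non-existence for nonlinear Schr\"odinger equations}, OCAMI Preprint 10-14 (2010).
\bibitem{KFM} P. G. Kevrekidis \emph{et al.}, \emph{Dark-in-bright solitons in Bose-Einstein condensates with attractive interactions}, arXiv:cond-mat/0304676.
\bibitem{GBS} V. S. Gerdjikov, B. B. Baizakov and M. Salerno, Theor. Math. Phys. \textbf{144}, 1138 (2005).
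\bibitem{KKS} T. Kapitula, P. G. Kevrekidis and B. Sandstede, Physica D \textbf{195}, 263 (2004).
\bibitem{Kap} T. Kapitula, Indiana Univ. Math. J. \textbf{59}, 1245 (2010).
\bibitem{KM} R. Koll\'ar and P. D. Miller, SIAM Rev. \textbf{56}, 73 (2014).
\bibitem{Dutra} A. de Souza Dutra, Phys. Lett. A \textbf{339}, 252 (2005).
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1}, 109 and 223 (1984).
\bibitem{Jones} C. K. R. T. Jones, Ergodic Theory Dynam. Systems \textbf{8}$^*$, 119 (1988).
\bibitem{Grillakis} M. Grillakis, Comm. Pure Appl. Math. \textbf{41}, 747 (1988).
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\end{thebibliography}

\end{document}
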